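\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=1.2in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{que}[thm]{Question}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{lista}[thm]{List}

\newcommand{\FF}{{\mathbb F}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\fp}[1]{\langle #1\rangle}

\title{A counterexample to the rationality conjecture for $p$-ranks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a projective variety over $\FF_p$ and let $r_X(e)$ be the $p$-rank of the incidence matrix of points of $X$ and hyperplanes over $\FF_{p^e}$. We show that for every prime $p$ there is a smooth, geometrically connected $X$ for which $\sum r_X(e)t^e$ is not rational, and not even $D$-finite. The same holds for the generating function of the modified Hilbert function of $X$. This disproves a conjecture of G.\ E.\ Moorhouse. The proof realizes arbitrary homogeneous monoid presentations by carries in base $p$.
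\end{abstract}

\maketitle

\section{Introduction}

\subsection{The main result}
Fix a prime $p$, write $q=p^e$, and let $X$ be a closed subvariety of a projective space over $\FF_p$. Consider the $(0,1)$-matrix that records which points of $X(\FF_q)$ lie on which hyperplanes defined over $\FF_q$. We denote its rank over $\FF_p$ by $r_X(e)$.

This number has an algebraic counterpart. Take the monomials of degree $q-1$ whose multinomial coefficient is prime to $p$, and let $h_X(e)$ be the dimension of their span in the homogeneous coordinate ring of $X$. This is the value at $q-1$ of the \textit{modified Hilbert function} of $X$. We set
\[
R_X(t)=\sum_{e\geq1}r_X(e)t^e,\qquad H_X(t)=\sum_{e\geq0}h_X(e)t^e.
\]
For projective spaces and for smooth quadrics of dimension at least two one has $r_X(e)=1+h_X(e)$, and both series are rational. Moorhouse \cite{Moorhouse} conjectured that rationality is a general phenomenon, as it is for the zeta function of $X$. In general the two sequences differ by more than a constant, so the conjecture can be posed for either of them. We disprove both versions. A power series is called \textit{$D$-finite} if it satisfies a non-trivial linear differential equation with polynomial coefficients. Rational and algebraic series are $D$-finite \cite[Section 6.4]{Stanley}.

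\begin{thm}\label{Thm1}
For every prime $p$ there exist an integer $a$ and a projective embedding of $X=\PP^a\times\PP^1\times\PP^p$, defined over $\FF_p$, such that neither $R_X(t)$ nor $H_X(t)$ is $D$-finite.
\end{thm}

\subsection{Recurrences for $p$-ranks}
The $p$-rank of an incidence matrix is the dimension of the associated code, and it bounds the size of configurations such as ovoids \cite{BM}. The computations below, for hyperplanes and for related incidence structures, all produce linear recurrences in $e$.

\begin{lista}
The following is known about $p$-ranks over $\FF_{p^e}$.
\begin{enumerate}
\item For $X=\PP^n$ we have $r_X(e)=1+\binom{p+n-1}{n}^e$ (see MacWilliams--Mann \cite{MM}).
\item For a smooth quadric in $\PP^n$, $n\geq3$, we have $r_X(e)=1+\bigl(\binom{p+n-1}{n}-\binom{p+n-3}{n}\bigr)^e$ (Blokhuis--Moorhouse \cite{BM}). The submatrix given by tangent hyperplanes was treated by Arslan--Sin \cite{AS}.
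\item For points and linear subspaces of a fixed dimension in $\PP^n$, the rank is given by Hamada's formula \cite{Hamada}.
\item For points and lines of the symplectic generalized quadrangle, the rank is $1+\alpha_1^e+\alpha_2^e$ with explicit $\alpha_1,\alpha_2$ (Sastry--Sin \cite{SS} for $p=2$, Chandler--Sin--Xiang \cite{CSX} for odd $p$).
\item The $2$-ranks of the difference sets attached to the Segre and Glynn hyperovals satisfy linear recurrences (Evans--Hollmann--Krattenthaler--Xiang \cite{EHKX}).
\end{enumerate}
\end{lista}
\noindent
We know of no earlier variety, even a singular or reducible one, for which $R_X$ or $H_X$ was shown to be irrational.

\subsection{A refinement and consequences of Theorem \ref{Thm1}}
We deduce Theorem \ref{Thm1} from a general realization result. By a \textit{binomial algebra} we mean a quotient of a free associative $\FF_p$-algebra on finitely many letters of degree one by finitely many relations $w=w'$ or $w=0$, where $w,w'$ are non-empty words of the same length. For two power series we write $f\equiv g$ if $f-g\in\QQ(t)$.

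\begin{thm}\label{Thm2}
Let $H(t)$ be the Hilbert series of a binomial algebra on $n\geq1$ letters. Put
\[
\sigma=\binom{n+p-2}{p-1},\qquad c=\binom{n+p-1}{p-1}-\sigma,\qquad
\widetilde H=1+\frac{\sigma tH}{1-(\sigma-n)tH}.
\]
Then there are projective embeddings over $\FF_p$ of $X=\PP^a\times\PP^1\times\PP^p$ and $X^+=\PP^{a+1}\times\PP^1\times\PP^p$, for some $a$, such that
\[
H_X\equiv-\widetilde H,\qquad
H_{X^+}\equiv-\frac{\widetilde H}{1-ct\widetilde H},\qquad
R_{X^+}-R_X\equiv t\frac{d}{dt}\log\bigl(1-ct\widetilde H\bigr).
\]
\end{thm}
\noindent
For example, let $P(t)=\prod_{i\geq1}(1-t^i)^{-1}$ be the generating function of partitions. For $p=2$, the algebra of Lemma \ref{PartitionLemma} gives a smooth variety with
\[
H_X(t)\equiv-\frac{3tP(t)}{(1-t)^2\,(1+t-tP(t))}.
\]
Theorem \ref{Thm1} also rules out a multiplicative version of the conjecture.

\begin{cor}\label{Cor1}
Fix $p$. In every sufficiently large dimension there is a smooth, geometrically connected projective variety $X$ over $\FF_p$ such that
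\[
\exp\Bigl(\sum_{e\geq1}r_X(e)\frac{t^e}{e}\Bigr)
\]
is transcendental over $\QQ(t)$, and $r_X(e)$ satisfies no linear recurrence with polynomial coefficients.
\end{cor}

\subsection{Proof strategy and outline of the paper}
The monomials that define $h_X(e)$ are the products $m_0m_1^p\cdots m_{e-1}^{p^{e-1}}$ with all $m_j$ of degree $p-1$. We regard them as words of length $e$. A binomial equation then acts as a rewriting rule, because its $p^j$-th power is the same rule shifted by $j$ places.

If $X$ is parametrized by monomials, equality of words is decided by a finite automaton, and we get a rational series. We leave this setting by identifying some of the variables. Each relation of a given binomial algebra is first written in its own private variables, and a linear map then sends these variables to the letters they stand for. The main work is to show that carries create no unwanted relations. We then make the resulting quotient appear as the loss of dimension under an isomorphic projection of a product of projective spaces. The final input is Shearer's discovery \cite{Shearer} that a finitely presented graded algebra can have an irrational Hilbert series.

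Section \ref{Section_Products} sets up the notation and treats monomial parametrizations. Section \ref{Section_Words} encodes presentations, and Section \ref{Section_Smooth} constructs the embeddings. The results stated above are proved in Section \ref{Section_Proof}. Some questions are collected in Section \ref{Section_Questions}.

\section{Products of Frobenius powers}\label{Section_Products}
In this section we express $h_X$ and $r_X$ as dimensions of spaces of polynomials. Throughout, $k=\FF_p$.

\subsection{Notation}
Let $V,W$ be subspaces of a commutative $k$-algebra. We write $VW$ for the span of all products, and $V^j$ for the $j$-fold product, with $V^0=k$. If $r$ is a power of $p$, then $V^{[r]}=\{v^r:v\in V\}$ is again a subspace. We put
\[
V\fp e=\prod_{j=0}^{e-1}(V^{p-1})^{[p^j]},\qquad\text{so that}\qquad V\fp{e+1}=V^{p-1}\cdot V\fp e^{[p]}.
\]
For a pair of subspaces $E_0\subset E$ we also define
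\begin{equation}\label{DefinitionJ}
J_e=\sum_{j=0}^{e-1}(E_0E^{p-2})^{[p^j]}\prod_{i\neq j}(E^{p-1})^{[p^i]}\ \subset\ E\fp e,
\end{equation}
where $i$ also runs through $0,\dots,e-1$.

Let $e\geq1$. In a polynomial ring, a bar denotes \textit{reduction} modulo the polynomials $x^q-x$, where $x$ runs through the variables. Reduction keeps an exponent $0$, and replaces a positive exponent by the element of $\{1,\dots,q-1\}$ congruent to it modulo $q-1$. The dimension of $\overline V$ equals the dimension of the $\FF_q$-span of the functions that $V$ defines on the $\FF_q$-points of affine space. For $E_0\subset E$ in a polynomial ring we set
\begin{equation}\label{Definitionb}
b(e)=\dim E\fp e/J_e,\qquad \bar b(e)=\dim\overline{E\fp e}/\overline{J_e}.
\end{equation}

\subsection{Ranks as dimensions}
Let $X\subset\PP^n$, $n\geq1$, and let $V$ be the space of linear forms in its homogeneous coordinate ring. A multinomial coefficient is prime to $p$ exactly when its lower entries add up in base $p$ without carries. All digits of $q-1$ are $p-1$, and therefore
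\[
h_X(e)=\dim V\fp e.
\]
Forms of degree $q-1$ define functions on $X(\FF_q)$. The next lemma is standard (cf.\ \cite{BM}).

\begin{lem}\label{RankLemma}
The number $r_X(e)$ is the dimension of the $\FF_q$-space of functions on $X(\FF_q)$ spanned by $V\fp e$ and the constant $1$.
\end{lem}
\begin{proof}
The characteristic function of the hyperplane $\ell=0$ is $1-\ell^{q-1}$. Every point lies on $1+q+\dots+q^{n-1}$ hyperplanes, so the sum of these functions is $1$. Hence they span the same space as $1$ and the $\ell^{q-1}$. Now
\[
\Bigl(\sum c_ix_i\Bigr)^{q-1}=\sum_{|\mu|=q-1}\binom{q-1}{\mu}c^\mu x^\mu,
\]
and the functions $c\mapsto c^\mu$ on $\FF_q^{n+1}$ are linearly independent. So the $\ell^{q-1}$ span the same space as the $x^\mu$ with $p\nmid\binom{q-1}{\mu}$.
\end{proof}

\subsection{Monomial subspaces}
The following is an instance of the transfer matrix method for carries, which was applied to $p$-ranks in \cite{EHKX}.

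\begin{prop}\label{MonomialProp}
If $M\subset k[x_1,\dots,x_N]$ is spanned by finitely many monomials, then $\sum_e\dim M\fp e\,t^e$ and $\sum_e\dim\overline{M\fp e}\,t^e$ are rational.
\end{prop}
\begin{proof}
Let $D$ be the set of exponent vectors of the monomials in $M^{p-1}$, and let $K$ bound their entries. The space $M\fp e$ has a basis of monomials, with exponent set
\[
D_e=\Bigl\{\sum_{j<e}p^jd_j:d_j\in D\Bigr\}.
\]
Form a directed graph on the vertex set $\{0,\dots,K\}^N$, with an edge $\kappa\to\kappa'$ labelled by $\beta\in\{0,\dots,p-1\}^N$ whenever $\kappa+d=\beta+p\kappa'$ for some $d\in D$. Since $2K/p\leq K$, every pair $(\kappa,d)$ gives an edge. Identify a string $\beta_0\cdots\beta_{e-1}$ with the vector $\nu=\sum p^j\beta_j\in\{0,\dots,q-1\}^N$. Then $\nu$ labels a path from $\kappa$ to $\kappa'$ if and only if $\kappa+\mu=\nu+q\kappa'$ for some $\mu\in D_e$.

It follows that $D_e$ is in bijection with the pairs $(\kappa',\nu)$ such that $\nu$ labels a path of length $e$ from $0$ to $\kappa'$. Next, $\nu$ is the reduction of $\mu\in D_e$ if and only if $\mu=\nu+(q-1)\kappa$ for a vector $\kappa\geq0$ whose support is contained in that of $\nu$. Such a $\kappa$ is a vertex. Hence the reduced exponents are the strings $\nu$ that label a closed path at some vertex $\kappa$ with support contained in that of $\nu$.

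In both cases we count the strings of length $e$ in finitely many regular languages, and such counts have rational generating functions \cite[Section 6.5]{Stanley}.
\end{proof}

\section{Encoding relations by monomials}\label{Section_Words}
In this section we fix a binomial algebra on $n$ letters, and we construct pairs $E_0\subset E$ whose numbers \eqref{Definitionb} remember its Hilbert series $H$. The symbols $\sigma,c,\widetilde H$ are those of Theorem \ref{Thm2}.

\subsection{Adjusting the presentation}
Let $\Sigma$ be the set of the $\sigma$ monomials of degree $p-1$ in commuting variables $s_1,\dots,s_n$. We regard $\Sigma$ as an alphabet, and identify the given letters with $s_1^{p-1},\dots,s_n^{p-1}$. The quotient of the free algebra $k\{\Sigma\}$ by the given relations has $\sigma-n$ additional free generators, so its Hilbert series is $H/(1-(\sigma-n)tH)$.

Multiply each relation on the right by each letter of $\Sigma$, and let $B$ be the quotient of $k\{\Sigma\}$ by these longer relations. In degree $e\geq1$ this amounts to imposing the old relations on the first $e-1$ letters of a word. Hence $B$ has Hilbert series $\widetilde H$. Every defining relation of $B$ can be written as
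\begin{equation}\label{Relation}
\rho:\quad w_0w_1\cdots w_l=w_0'w_1'\cdots w_l',\qquad l=l(\rho)\geq1,\quad w_l=w_l'.
\end{equation}
Here all factors are letters, except that for a relation $w=0$ we take $w_0'=0$ and $w_i'=w_i$ for $i\geq1$.

\subsection{The construction}\label{Construction}
For each relation \eqref{Relation} and each $0\leq i\leq l$, introduce two sets of $p-1$ new variables. Their products $a_{\rho,i}$ and $b_{\rho,i}$ will be called \textit{blocks}. Let $Q$ be the polynomial ring in all these variables and in $s_1,\dots,s_n$, and let $N$ be the total number of variables. Choose a graded homomorphism
\[
\varphi:Q\to k[s_1,\dots,s_n],\qquad\varphi(s_j)=s_j,\quad\varphi(a_{\rho,i})=w_i,\quad\varphi(b_{\rho,i})=w_i',
\]
that sends every variable to a variable or to zero. Its kernel is generated by linear forms.

We identify monomials of $Q$ with their exponent vectors in $\ZZ^N$, and write $u^\mu$ when we want the multiplicative notation. Let $L\subset\ZZ^N$ be the lattice spanned by the vectors
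\[
\lambda_\rho=\sum_{i=0}^{l}p^i(a_{\rho,i}-b_{\rho,i}).
\]
Choose a variable $v_\rho$ dividing $a_{\rho,0}$. The $\lambda_\rho$ have disjoint supports, and $\lambda_\rho$ has entry $1$ at $v_\rho$. Thus $\ZZ^N$ is the direct sum of $L$ and the lattice spanned by the variables other than the $v_\rho$. Let $\pi$ be the projection onto the second summand. It preserves the total degree.

Let $k[z]$ be the polynomial ring in the variables other than the $v_\rho$ and in one extra variable $z_*$. Choose a monomial $g\in k[z]$ in the block variables that clears the denominators of all $u^{\pi(v_\rho)}$. Define
\[
\psi:Q\to k[z],\qquad\psi(u^\mu)=g^{|\mu|}u^{\pi(\mu)},
\]
and put
\[
E=\psi(Q_1),\qquad E_0=\psi(Q_1\cap\ker\varphi).
\]
The space $E$ is spanned by monomials of one positive degree, none of which involves $z_*$.

We need a second version of these objects, marked by a superscript $+$. It is obtained by adjoining one more variable $s_0$ to all three polynomial rings, with $\varphi(s_0)=s_0$ and $\psi(s_0)=gs_0$. The relations \eqref{Relation} and the monomial $g$ stay the same. The alphabet $\Sigma^+$ has $c$ new letters, namely those divisible by $s_0$. They occur in no relation, so $B^+$ has Hilbert series $\widetilde H/(1-ct\widetilde H)$.

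\subsection{Words}
Everything in this subsection applies to both versions. From now on, a \textit{word} is a sequence $m=(m_0,\dots,m_{e-1})$ of monomials of degree $p-1$ in $Q$. Its \textit{value} is $\mu(m)=\sum p^jm_j\in\ZZ^N$. Two words of the same length are \textit{equivalent} if their values differ by an element of $L$.

The words form a basis of $Q_{p-1}^{\otimes e}$, and we have surjective $k$-linear maps
\[
E\fp e\xleftarrow{\ \Psi\ }Q_{p-1}^{\otimes e}\xrightarrow{\ \Phi\ }k\{\Sigma\}_e,\qquad
\Psi(m)=\prod_j\psi(m_j)^{p^j},\quad\Phi=\varphi^{\otimes e}.
\]
By \eqref{DefinitionJ} we have $J_e=\Psi(\ker\Phi)$. Writing $\overline\Psi$ for $\Psi$ followed by reduction, we obtain
\begin{equation}\label{TwoQuotients}
E\fp e/J_e\simeq k\{\Sigma\}_e/\Phi(\ker\Psi),\qquad
\overline{E\fp e}/\overline{J_e}\simeq k\{\Sigma\}_e/\Phi(\ker\overline\Psi).
\end{equation}
Both $\Psi$ and $\overline\Psi$ send words to monomials, so their kernels are spanned by differences of words. Moreover, $\Psi(m)=\Psi(m')$ if and only if $m$ and $m'$ are equivalent.

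\begin{lem}\label{BlockLemma}
Let $f,f'$ be monomials of degree $p-1$, let $a\neq b$ be blocks, and let $\nu$ be an integer prime to $p$. Suppose that, modulo $p$, the vector $f-f'$ equals $\nu$ at every variable of $a$ and $-\nu$ at every variable of $b$. Then $\{f,f'\}=\{a,b\}$.
\end{lem}
\begin{proof}
Each of the $2(p-1)$ variables of $a$ and $b$ divides the product $ff'$, so $ff'=ab$. This proves the claim for $p=2$. For odd $p$, the entries of $f-f'$ at these variables are $\pm1$, and $1\not\equiv-1\pmod p$. So the sign is constant on each of the two blocks.
\end{proof}

\begin{prop}\label{LinearProp}
We have $b(e)=\dim B_e$ for all $e\geq0$.
\end{prop}
\begin{proof}
The words $(a_{\rho,0},\dots,a_{\rho,l})$ and $(b_{\rho,0},\dots,b_{\rho,l})$ are equivalent, and they remain so after adding a common prefix and suffix. Hence $\Phi(\ker\Psi)$ contains the degree $e$ part of the ideal of relations of $B$. By \eqref{TwoQuotients} it remains to show that equivalent words $m,m'$ have the same image in $B$.

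We use induction on $e$. It suffices to find non-empty prefixes of $m$ and $m'$ that are equivalent and have the same image in $B$. Indeed, $\ZZ^N/L$ is torsion-free, so the remaining suffixes are then equivalent as well. Put $\delta_j=m_j-m_j'$ and write
\begin{equation}\label{ValueEquation}
\sum_{j<e}p^j\delta_j=\sum_\rho\nu_\rho\lambda_\rho,\qquad\nu_\rho\in\ZZ.
\end{equation}
If $p$ divides every $\nu_\rho$, then $p$ divides $\delta_0$. So $m_0=m_0'$, and we take the prefixes of length one.

Otherwise fix $\rho$ with $p\nmid\nu_\rho$, and drop it from the notation. We claim that $l<e$ and
\begin{equation}\label{BlocksAppear}
\{m_i,m_i'\}=\{a_i,b_i\}\qquad(0\leq i\leq l).
\end{equation}
Assume this for all indices smaller than $i$. Then no variable of $a_i$ or $b_i$ occurs in either word before position $i$. At a variable $v$ of $a_i$, equation \eqref{ValueEquation} therefore reads
\begin{equation}\label{CoordinateEquation}
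\sum_{i\leq j<e}p^{j-i}\delta_j(v)=\nu,
\end{equation}
and at a variable of $b_i$ we get the same with $-\nu$. So $i<e$, and Lemma \ref{BlockLemma} gives \eqref{BlocksAppear} for $i$.

Write $\delta_i=\varepsilon_i(a_i-b_i)$ with $\varepsilon_i=\pm1$. If $p$ is odd, then $\varepsilon_i\equiv\nu\pmod p$ for all $i\leq l$ by \eqref{CoordinateEquation}. If $p=2$ and $i<l$, then $a_i$ does not occur in position $i+1$, so $\varepsilon_i\equiv\nu\pmod 4$. After possibly exchanging $m$ and $m'$, we may thus assume that $\varepsilon_i=1$ for $i<l$, and that $\varepsilon_l=1$ unless $p=2$. If $\varepsilon_l=1$, the prefixes of length $l+1$ are equivalent and map to the two sides of \eqref{Relation}, as required.

Suppose finally that $p=2$ and $\varepsilon_l=-1$, and put $\gamma=a_l-b_l$. Let $j>l$ be such that $\delta_l=\dots=\delta_{j-1}=-\gamma$. Then $\sum_{i<j}2^i\delta_i=\lambda-2^j\gamma$, and hence
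\[
\sum_{j\leq i<e}2^{i-j}\delta_i-\gamma\in L.
\]
As $l\geq1$, every element of $L$ has even entries at the variables $a_l$ and $b_l$. So $j<e$, and $\delta_j$ is odd at both of them. This means that $\delta_j=\pm\gamma$. Since the words are finite, there is a first $j>l$ with $\delta_j=\gamma$, and for this $j$ we have $\sum_{i\leq j}2^i\delta_i=\lambda$. Thus the prefixes of length $j+1$ are equivalent. As $\varphi(a_l)=\varphi(b_l)=w_l$, they map to the two sides of \eqref{Relation} multiplied on the right by $w_l^{\,j-l}$. These are equal in $B$.
\end{proof}

\subsection{Words after reduction}
After reduction, the $p$-th power map is an automorphism whose $e$-th iterate is the identity. It takes $\overline\Psi(m)$ to the image of the cyclic shift of $m$. So the positions in a word are now arranged on a circle, and carries can travel around it. The variable $s_0$ serves to stop them.

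\begin{lem}\label{CutLemma}
In the version with $s_0$, suppose that $\overline\Psi(m)=\overline\Psi(m')$.
\begin{enumerate}
\item For every $j$, the exponents of $s_0$ in $m_j$ and $m_j'$ agree.
\item If $s_0$ divides $m_{e-1}$, then $m$ and $m'$ are equivalent.
\end{enumerate}
\end{lem}
\begin{proof}
Let $\mu,\mu'$ be the two values. The exponent of $s_0$ in $\Psi(m)$ is the entry $\mu(s_0)$. It is at most $q-1$, so reduction does not change it. Hence $\mu(s_0)=\mu'(s_0)$, and comparing digits gives (1).

For (2), put $\xi=(\mu-\mu')/(q-1)$. Both $\mu$ and $\mu'$ have non-negative entries with sum $q-1$, and they share an entry that is at least $q/p$. So the positive entries of $\xi$ sum to less than $1-1/p$, and so do the absolute values of the negative entries.

The hypothesis gives $\pi(\mu)\equiv\pi(\mu')$ modulo $q-1$. Therefore
\[
\xi=\kappa+\sum_\rho\theta_\rho\lambda_\rho
\]
with an integer vector $\kappa$ and $\theta_\rho\in\frac1{q-1}\ZZ$. Changing $\kappa$, we may assume $|\theta_\rho|\leq1/2$. Let $\|\cdot\|$ denote the distance to the nearest integer. At each of the $2(p-1)$ variables of $a_{\rho,i}$ and $b_{\rho,i}$, the entry of $\xi$ has absolute value at least $\|p^i\theta_\rho\|$. The absolute values of all entries sum to less than $2(p-1)/p$, so
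\[
\sum_{i=0}^{l}\|p^i\theta_\rho\|<\frac1p.
\]
We claim that $|p^i\theta_\rho|=\|p^i\theta_\rho\|$ for $i\leq l$. This holds for $i=0$. If it holds for some $i<l$, the integer nearest to $p^{i+1}\theta_\rho$ has absolute value at most $p\|p^i\theta_\rho\|+\|p^{i+1}\theta_\rho\|<1$. So that integer is zero, and the claim follows.

Thus all entries of $\sum\theta_\rho\lambda_\rho$ are smaller than $1/p$ in absolute value, while those of $\xi$ are smaller than $1-1/p$. Hence $\kappa=0$ and $\mu-\mu'\in L$.
\end{proof}

\begin{prop}\label{CyclicProp}
With $G=ct\widetilde H$, we have
\[
\sum_{e\geq1}\bigl(\bar b^+(e)-\bar b(e)\bigr)t^e=\frac{tG'}{1-G}.
\]
\end{prop}
\begin{proof}
Grade $(Q^+_{p-1})^{\otimes e}$ and $k\{\Sigma^+\}_e$ by the set $T\subset\ZZ/e\ZZ$ of positions at which $s_0$ occurs. The map $\Phi$ respects this grading, and $\ker\overline\Psi$ is graded by Lemma \ref{CutLemma}(1). So the second quotient in \eqref{TwoQuotients} is a direct sum over $T$. The summand for $T=\emptyset$ has dimension $\bar b(e)$.

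Let $T\neq\emptyset$. Cyclic shifts preserve $\ker\overline\Psi$ and commute with $\Phi$, so we may assume that $e-1\in T$. By Lemma \ref{CutLemma}(2), the kernels of $\Psi$ and $\overline\Psi$ then have the same $T$-component. By the proof of Proposition \ref{LinearProp}, our summand is the $T$-component of $B^+_e$. Its dimension is
\[
\prod_i\bigl(c\dim B_{e_i-1}\bigr),
\]
where the $e_i$ are the lengths of the arcs obtained by cutting the circle after each element of $T$. Each factor is the coefficient of $t^{e_i}$ in $G$.

To specify $T$, choose the length of the arc containing $0$, the place of $0$ in this arc, and the sequence of lengths of the other arcs. The first two choices contribute $tG'$, and the last one contributes $1/(1-G)$.
\end{proof}

\section{Embeddings of products of projective spaces}\label{Section_Smooth}
In this section we turn the numbers \eqref{Definitionb} into invariants of a smooth variety.

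\begin{prop}\label{SmoothProp}
Let $k[z]$ be a polynomial ring in $a+1$ variables. Let $E\neq0$ be spanned by monomials of degree $\delta\geq1$ not involving the variable $z_*$, and let $E_0\subset E$ be any subspace. Then $X=\PP^a\times\PP^1\times\PP^p$ has a projective embedding over $k$ with
\[
H_X\equiv-\sum_{e\geq0}b(e)t^e,\qquad R_X\equiv-\sum_{e\geq1}\bar b(e)t^e.
\]
\end{prop}

\subsection{Binary forms with linked end coefficients}
Let $F\subset k[z]$ be a subspace, and let $U\subset F\times F$ be a subspace that surjects onto both factors. Define
\[
[F,d,U]=\Bigl\{\sum_{i=0}^df_iy_0^{d-i}y_1^i:\ f_i\in F,\ (f_0,f_d)\in U\Bigr\}\subset k[z,y_0,y_1].
\]
Products of the spaces $U$ are taken in the ring $k[z]\times k[z]$.

\begin{lem}\label{ProductLemma}
If $r\in\{1,p\}$ and $d,d'\geq2p+1$, then
\[
[F,d,U]\cdot[F',d',U']^{[r]}=\bigl[F\,F'^{[r]},\ d+rd',\ U\,U'^{[r]}\bigr].
\]
\end{lem}
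\begin{proof}
The left side is contained in the right side, and its pairs of end coefficients form exactly $UU'^{[r]}$. Set $y_0=1$ and $y_1=y$. It remains to show that the left side contains $FF'^{[r]}y^j$ for $0<j<d+rd'$.

The numbers $i+ri'$ with $0<i<d$ and $0<i'<d'$ cover the range $r<j<d+rd'-r$, which settles these $j$. Now let $1\leq j\leq r$, $f\in F$ and $f'\in F'$. Choose $f''$ with $(f',f'')\in U'$. The left side contains
\[
fy^j\,(f'+f''y^{d'})^r=ff'^{\,r}y^j+ff''^{\,r}y^{j+rd'}.
\]
Since $d>2r$, the exponent $j+rd'$ lies in the range already treated. So $ff'^{\,r}y^j$ belongs to the left side. The remaining exponents follow by exchanging $y_0$ and $y_1$.
\end{proof}

\subsection{The embedding}
\begin{proof}[Proof of Proposition \textnormal{\ref{SmoothProp}}]
Let $d=2p+1$, and put
\[
U=\{(f,f')\in E\times E:f-f'\in E_0\},\qquad W=[E,d,U],\qquad\widehat W=[E,d,E\times E].
\]
Let $C=[k[z]_\delta,d,k[z]_\delta\times k[z]_\delta]$ be the space of all forms of bidegree $(\delta,d)$. With coordinates $x_0,\dots,x_p$ on $\PP^p$ and $\omega=x_0x_1\cdots x_p$, define
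\[
V=\omega W\oplus\bigoplus_{0\leq i,i'\leq p}x_i^px_{i'}\,C,\qquad
M=\omega\widehat W\oplus\bigoplus_{0\leq i,i'\leq p}x_i^px_{i'}\,C.
\]
The monomials $x_i^px_{i'}$ embed $\PP^p$, because on the chart $x_i\neq0$ their ratios include all $x_{i'}/x_i$. The space $C$ embeds $\PP^a\times\PP^1$. So $V$ defines a closed embedding of $X$, whose homogeneous coordinate ring is the subalgebra generated by $V$. The space $M$ is spanned by monomials. In view of Proposition \ref{MonomialProp}, it suffices to prove that for $e\geq1$
\begin{equation}\label{ThreeEqualities}
\dim M\fp e/V\fp e=b(e),\qquad
\dim\overline{M\fp e}/\overline{V\fp e}=\bar b(e),\qquad
r_X(e)=1+\dim\overline{V\fp e}.
\end{equation}

Expand $V\fp e$ by choosing one summand of $V$ in each of its $e(p-1)$ factors. One resulting term is $\omega^{q-1}W\fp e$. Call the others \textit{ordinary}. By Lemma \ref{ProductLemma}, applied along the recursion $V\fp{e+1}=V^{p-1}V\fp e^{[p]}$, each term is a monomial in $x$ times a space $[F,d(q-1),U_*]$. In an ordinary term $C$ is chosen at least once. Then $U_*$ is stable under multiplication by $(1,0)$ and $(0,1)$, so $U_*=F\times F$. The same reasoning applies to $M$, with the same $F$. Thus $V\fp e$ and $M\fp e$ have the same ordinary terms.

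Consider an ordinary term. Let $j$ be the largest index such that a summand $x_i^px_{i'}C$ is chosen in $(V^{p-1})^{[p^j]}$. The exponent of this $x_i$ is at least
\[
p^{j+1}+(p-1)(p^{j+1}+\dots+p^{e-1})=q.
\]
So the monomial in $x$ of this term is not $\omega^{q-1}$. Its reduction is not $\omega^{q-1}$ either, since it has degree less than $(p+1)(q-1)$. We conclude that
\[
M\fp e/V\fp e\simeq\widehat W\fp e/W\fp e,
\]
and that the same holds with bars.

By Lemma \ref{ProductLemma}, the spaces $W\fp e$ and $\widehat W\fp e$ differ only in the condition on the end coefficients. The pairs of end coefficients are $U\fp e$ and $E\fp e\times E\fp e$, respectively. As $U$ is the sum of the diagonal and $0\times E_0$, we get
\[
U\fp e=\{(f,f')\in E\fp e\times E\fp e:f-f'\in J_e\}.
\]
Hence $\widehat W\fp e/W\fp e\simeq E\fp e/J_e$. Reduction does not change the set of variables in a monomial, so the two pure powers of $y_0$ and $y_1$ stay distinct from each other and from all mixed monomials. Thus the last isomorphism also holds with bars. This proves the first two equalities in \eqref{ThreeEqualities}.

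For the third, by Lemma \ref{RankLemma} we must show that the constant $1$ is not in the $\FF_q$-span of the functions given by $V\fp e$. Let $z^\circ\in\PP^a$ be the point at which only $z_*$ is non-zero, fix $y^\circ\in\PP^1(k)$, and consider the linear form
\[
f\longmapsto\sum_{x\in\PP^p(\FF_q)}f(z^\circ,y^\circ,x).
\]
Its value on the constant $1$ is $1$. For $f\in V\fp e$ it is minus the corresponding sum over $x\in\FF_q^{p+1}$. A monomial in $x$ has a non-zero sum over $\FF_q^{p+1}$ only if its reduction is $\omega^{q-1}$. So the ordinary terms contribute zero. The term $\omega^{q-1}W\fp e$ also contributes zero, because $E$ vanishes at $z^\circ$.
\end{proof}

\section{$p$-ranks need not satisfy a recurrence}\label{Section_Proof}
In this section we prove the results stated in the introduction.

\begin{proof}[Proof of Theorem \textnormal{\ref{Thm2}}]
Apply Proposition \ref{SmoothProp} to the pairs $E_0\subset E$ and $E_0^+\subset E^+$ of Section \ref{Construction}, and call the resulting varieties $X$ and $X^+$. The formulas for $H_X$ and $H_{X^+}$ follow from Proposition \ref{LinearProp} and the Hilbert series of $B$ and $B^+$. Proposition \ref{CyclicProp} gives $R_{X^+}-R_X\equiv-tG'/(1-G)$, which is the third formula.
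\end{proof}

The algebra below is a variant, generated in degree one, of an example of Shearer \cite{Shearer}. We include the computation for completeness.

\begin{lem}\label{PartitionLemma}
The binomial algebra with letters $\alpha,\beta,\gamma$ and relations
\[
\alpha\gamma=\gamma\alpha,\qquad\alpha\beta\alpha=\beta\gamma\gamma,\qquad\beta\beta\alpha=0
\]
has Hilbert series
\[
H(t)=\frac{P(t)}{(1-t)^2\,(1+t-tP(t))}.
\]
\end{lem}
\begin{proof}
A basis is given by those classes of strings under the first two relations in which no member contains $\beta\beta\alpha$. Modulo the first relation, a string has a unique form
\[
v_0\beta v_1\beta\cdots\beta v_r,\qquad v_i=\alpha^{m_i}\gamma^{n_i}.
\]
The second relation, applied at the $i$-th $\beta$, replaces $(m_{i-1},m_i,n_i)$ by $(m_{i-1}-1,m_i-1,n_i+2)$ or conversely. So each class has a unique such form with $n_1,\dots,n_r\in\{0,1\}$. The members of its class have exponents
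\[
(m_i-k_i-k_{i+1},\ n_i+2k_i),
\]
where $k_0=k_{r+1}=0$, and $k_1,\dots,k_r\geq0$ are subject only to these exponents being non-negative.

The factor $\beta\beta\alpha$ can be produced if and only if, for some $1\leq i<r$, one can make $v_i$ empty while $v_{i+1}$ still contains $\alpha$. Emptiness forces $n_i=k_i=0$ and $k_{i+1}=m_i$. So this is possible exactly when $n_i=0$ and $m_{i+1}>m_i$.

Cut $\beta v_1\cdots\beta v_r$ after each $\gamma$. The class is non-zero if and only if the numbers $m_i+1$ are non-increasing within each piece. So a basis element consists of an arbitrary $v_0$, a sequence of non-empty partitions each followed by $\gamma$, and a final partition that may be empty. Therefore
\[
H=\frac1{(1-t)^2}\cdot\frac1{1-t(P-1)}\cdot P.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \textnormal{\ref{Thm1}}]
Apply Theorem \ref{Thm2} to the algebra of Lemma \ref{PartitionLemma}. Each of the series
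\begin{equation}\label{ThreeSeries}
\widetilde H,\qquad\frac{\widetilde H}{1-ct\widetilde H},\qquad1-ct\widetilde H
\end{equation}
is obtained from $P$ by an invertible fractional linear transformation with coefficients in $\QQ(t)$. It is classical that $P$ is holomorphic in the unit disc and has the unit circle as its natural boundary. So the functions \eqref{ThreeSeries} are meromorphic in the disc, and none of them extends meromorphically across an arc of the circle. The logarithmic derivative of $1-ct\widetilde H$ does not extend either. Otherwise it would be holomorphic near some point of the circle, and we could integrate and exponentiate there.

On the other hand, a solution of a linear differential equation with polynomial coefficients extends across every point at which the leading coefficient does not vanish. Hence none of these four functions is $D$-finite. The $D$-finite series form a vector space that contains the rational ones. So Theorem \ref{Thm2} shows that $H_X$, $H_{X^+}$ and $R_{X^+}-R_X$ are not $D$-finite. In particular $R_X$ and $R_{X^+}$ cannot both be $D$-finite, and at least one of $X$ and $X^+$ has the required properties.
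\end{proof}

\begin{rmk}
Both $X$ and $X^+$ are explicit counterexamples to the rationality of $H_X$. For $R_X$, the argument does not decide which of the two is a counterexample, because we did not compute the contribution of the words without $s_0$ in Proposition \ref{CyclicProp}.
\end{rmk}

\begin{proof}[Proof of Corollary \textnormal{\ref{Cor1}}]
Let $X$ be the variety just found, embedded by $V$, and consider the Segre embedding of $Y=X\times(\PP^1)^j$. Each factor $\PP^1$ tensors $V\fp e$ with the $q$-dimensional space of binary forms of degree $q-1$, on which reduction is injective. The constant $1$ is still not in the span, as one sees by restricting to a copy of $X$. So $r_Y(e)-1=q^j(r_X(e)-1)$ by Lemma \ref{RankLemma}, and $R_Y(t)\equiv R_X(p^jt)$ is not $D$-finite. Equivalently, $r_Y$ satisfies no linear recurrence with polynomial coefficients \cite[Section 6.4]{Stanley}. If the exponential in the statement were algebraic for $Y$, its logarithmic derivative $R_Y(t)/t$ would be algebraic, and hence $D$-finite.
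\end{proof}

\section{Related problems and some further questions}\label{Section_Questions}
Our construction spends new variables on every relation, so the dimension of our examples is large and grows with $p$. We do not know how small it can be.

\begin{que}
Are $R_X$ and $H_X$ rational when $X$ is a curve?
\end{que}

The embeddings of Section \ref{Section_Smooth} are given by incomplete linear systems, and the irrationality comes from the projection from $M$ to $V$. The varieties that arise from classical geometries are projectively normal, so our examples leave the following open.

\begin{que}
Are $R_X$ and $H_X$ rational when $X$ is smooth and projectively normal, for instance a smooth hypersurface?
\end{que}

Finally, $V\fp{e+e'}=V\fp e\cdot V\fp{e'}^{[p^e]}$, so $h_X$ is submultiplicative and $\lim_e h_X(e)^{1/e}$ exists. Rationality would have forced this limit to be algebraic.

\begin{que}
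Can $\lim_e h_X(e)^{1/e}$ be transcendental?
\end{que}

\end{document}
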